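\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.55cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathrm Z}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cl}{\operatorname{cl}}
\title{\bfseries Groups with Polynomial Noncommutativity\\Are Virtually Nilpotent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be generated by a finite set $S$, and let $\omega_S(r)$ be the
largest size of a pairwise noncommuting subset of the ball of radius $r$.
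By Neumann's answer to a question of Erd\H{o}s, $\omega_S$ is bounded
exactly when $G/\Z(G)$ is finite. We prove that $\omega_S$ is polynomially
bounded exactly when $G$ is virtually nilpotent. A polynomial bound at one
large radius is enough. Thus Gromov's polynomial growth theorem remains
true when only pairwise noncommuting elements are counted.

In every finitely generated group, we bound the growth of $G/\Z(G)$ by a
power of $\omega_S$, at a polylogarithmic cost in the radius. In the
polynomial case, the Hirsch length of $G/\Z(G)$ is bounded by a polynomial
in the degree of $\omega_S$, whatever the number of generators.
\end{abstract}

\section{Introduction}\label{sec:intro}
Call a subset of a group a \emph{clique} if no two of its elements commute,
and write $\omega(X)$ for the supremum of the sizes of the finite cliques
in a set $X$. For most infinite groups $\omega(G)$ is infinite and says
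nothing more. A word metric turns it into a function. Let $S$ be a finite
generating set of $G$, let $B_r$ be the ball of radius $r$ about the
identity, and put
\[
 \omega_S(r)=\omega(B_r),\qquad z_S(r)=|B_r\Z(G)/\Z(G)|.
\]
The second function is the growth function of $G/\Z(G)$. Elements of one
central coset commute, so $\omega_S(r)\le z_S(r)$. Our question is how far
this inequality can be reversed.

The bounded case is classical. Answering Erd\H{o}s, Neumann
\cite{Neumann} showed that a group without an infinite clique has finite
central quotient. Pyber \cite{Pyber} bounded the index of the centre
exponentially in $\omega(G)$. Lecomte \cite{Lecomte} has now found the
exact maximum: if $\omega(G)\le K$ and $K\ge9$, the index is at most
$4^{\lfloor(K-1)/2\rfloor}$, with equality for extraspecial $2$-groups.
These results describe the groups in which $\omega_S$ stops growing. They
place no restriction on a group in which it grows slowly.

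For the size of the whole ball, slow growth is understood through Gromov's
theorem \cite{Gromov}: polynomial growth characterizes the virtually
nilpotent groups. A bound on cliques is a much weaker hypothesis on its
face. In a finite group the largest clique can have logarithmic size
compared with the central quotient. Moreover, the counting arguments used
for finite groups rely on an invariant measure, and a ball need not be even
approximately invariant.

Some classes of groups can be treated by known alternatives. Distinct words
of equal length in a free semigroup do not commute, so a free subsemigroup
of rank two makes $\omega_S$ exponential. This settles our question for
soluble, linear and elementary amenable groups
\cite{Rosenblatt,Tits,Chou}. It does not apply to infinite torsion groups
or to groups of intermediate growth. A related line of work, due to
Antol\'in, Martino and Ventura \cite{AMV} and to Tointon \cite{Tointon},
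detects virtually abelian groups by a positive limiting probability of
commutation. By the Motzkin--Straus theorem \cite{MS}, $1/\omega_S(r)$ is
the least probability that two independent samples commute, over all
probability measures on $B_r$. We know of no earlier characterization of
the groups in which this probability decays at most polynomially.

This article gives that characterization for all finitely generated groups.
Define the \emph{noncommutativity degree}
\[
 d(G)=\liminf_{r\to\infty}\frac{\log\omega_S(r)}{\log r}.
\]
Changing $S$ rescales the radius by a bounded factor, so $d(G)$ depends
only on $G$.

\begin{theorem}[Polynomial noncommutativity]\label{thm:main}
A finitely generated group $G$ is virtually nilpotent if and only if
$d(G)<\infty$. More precisely, for all $k,d\ge1$ there is $R_0(k,d)$ with
the following property. If $|S|=k$ and $\omega_S(R)\le R^d$ for one
integer $R\ge R_0(k,d)$, then $G$ is virtually nilpotent.
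\end{theorem}

Every positive integer occurs as a degree. In $\ZZ^n\rtimes\{\pm1\}$ the
elements outside $\ZZ^n$ form a clique, and $\omega_S(r)$ has order $r^n$.
In the integer Heisenberg group, two elements commute when their images in
$\ZZ^2$ are proportional. Counting slopes shows that $\omega_S(r)$ has
order $r^2$.

Theorem~\ref{thm:main} comes from a local bound for the central index,
valid in every finitely generated group.

\begin{theorem}[The local central index]\label{thm:local}
Let $|S|=k\ge1$, let $K\ge1$ be an integer, and put
$m=\lfloor\log K\rfloor+1$. If
\[
 \omega_S(R)\le K\qquad\text{and}\qquad R\ge5km^3(r+1),
\]
then
\begin{equation}\label{eq:local}
 z_S(r)\le\bigl(2(k+1)K\bigr)^{k+1}.
\end{equation}
If in addition $r\ge2(k+1)K$, then $[G:\Z(G)]$ is finite and satisfies the
same bound.
\end{theorem}

The last assertion shows that the hypothesis of Neumann's theorem need only
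be checked on a ball whose radius is almost linear in $K$. The exponent in
\eqref{eq:local} has to grow with $k$, because an extraspecial $2$-group on
$k$ generators has clique number $k+1$ and central index $2^k$. For the
rank of the central quotient, the dependence on $k$ disappears.

\begin{theorem}[The central rank]\label{thm:rank}
There is an absolute constant $C$ such that, for every finitely generated
group with $d(G)<\infty$, the Hirsch length of $G/\Z(G)$ is at most
$C(1+d(G))^8$. In particular, the degree of polynomial growth of $G/\Z(G)$
is bounded by a polynomial in $d(G)$ alone.
\end{theorem}

\begin{corollary}[Growth types]\label{cor:types}
Let $G$ be generated by the finite set $S$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $G/\Z(G)$ is infinite, then $\omega_S(r)\ge cr$ for some $c>0$
and all $r$.
\item If $\log z_S(r)=r^{\beta+o(1)}$ with $0<\beta<1$, then
$\log\omega_S(r)=r^{\beta+o(1)}$.
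\item If $G/\Z(G)$ has exponential growth, then
$\log\omega_S(r)\ge cr^{1/3}$ for some $c>0$ and all large $r$.
\end{enumerate}
\end{corollary}

The infinite dihedral group shows that (i) is sharp. The first Grigorchuk
group has trivial centre, so (ii) applies with its growth exponent
$\beta\approx0.7674$, determined in \cite{Bartholdi,EZ}.

Two points are left open. We do not know whether exponential growth of
$G/\Z(G)$ forces exponential growth of $\omega_S$; part (iii) falls short
of this. We also make no claim that the exponent eight in
Theorem~\ref{thm:rank} is optimal. Remark~\ref{rem:quadratic} shows that it
cannot be less than two.

\paragraph{Proof strategy.}
Section~\ref{sec:cliques} gives a first bound that uses no invariant
measure. If a generator $x$ has many conjugates under a ball with small
cliques, a greedy Ramsey argument finds commuting elements that are
independent modulo $C_G(x)$. Their subproducts, translated by $x$, form an
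exponentially larger clique. This makes $z_S$ quasipolynomial in
$\omega_S$.

That bound is too weak for Gromov's theorem, but it produces a radius at
which the ball is almost invariant modulo the centre. At such a radius,
Section~\ref{sec:index} runs a local version of Pyber's argument for the
inequality $|x^G|\le4\omega(G)^2$ \cite{Pyber}. The bound then becomes
polynomial. Section~\ref{sec:rank} treats the resulting virtually nilpotent
groups, using large cliques in integer symplectic lattices.
Section~\ref{sec:completion} deduces the growth types.

\paragraph{Notation.}
Radii are nonnegative integers, and $B_r$ consists of the products of at
most $r$ elements of $S\cup S^{-1}$. We fix $G$ and $S$ with $|S|=k\ge1$,
and abbreviate $\Z=\Z(G)$, $\omega(r)=\omega_S(r)$ and $z(r)=z_S(r)$. For
a finite set $X\subseteq G$, put $\|X\|=|X\Z/\Z|$. For $y\in G$, put
\[
 \cl_r(y)=|\{uyu^{-1}:u\in B_r\}|.
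\]
This is the number of left cosets of $C_G(y)$ that meet $B_r$, and it
depends only on $y\Z$. Logarithms are binary, and $h$ denotes Hirsch
length.

Besides standard facts on nilpotent groups \cite{Segal}, the proofs quote
two results.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item\label{G1} \emph{Gromov's theorem at one scale} (Shalom and Tao
\cite{ST}). For every $d$ there is $r_0(d)$ such that a finitely generated
group is virtually nilpotent as soon as a ball of some radius
$r\ge r_0(d)$ has at most $r^d$ elements.
\item\label{G2} \emph{The Bass--Guivarc'h estimate} \cite{Bass,Guivarch}.
In a finitely generated virtually nilpotent group of Hirsch length $h$, the
ball of radius $r\ge1$ has size between two positive constant multiples of
$r^\Delta$, for an integer $\Delta\le h(h+1)/2$.
\end{enumerate}

\section{Clique constructions}\label{sec:cliques}
The cliques of this section are translates of commuting sets. We first
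record when such a translate is a clique, and then construct commuting sets
of short elements.

\subsection{Translates of commuting sets}
The following identity underlies the formula for cliques in a coset of an
abelian subgroup; see \cite[Lemma~2.2]{Lecomte}.

\begin{lemma}[Translation]\label{lem:translation}
If $a$ and $b$ commute, then $xa$ and $xb$ commute if and only if
$ab^{-1}\in C_G(x)$.
\end{lemma}
\begin{proof}
The equation $xaxb=xbxa$ is equivalent to $b^{-1}a\,x=x\,ab^{-1}$, and
$b^{-1}a=ab^{-1}$.
\end{proof}

We shall also use the following observation repeatedly. If $Y$ is an
inclusion-maximal clique in a finite set $X$, then every element of $X$
commutes with a member of $Y$. Hence
\begin{equation}\label{eq:cover}
 X\text{ is covered by the centralizers of at most $\omega(X)$ of its elements.}
\end{equation}

\subsection{Commuting subproducts}
Greedy selection gives only logarithmically many commuting elements. We
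recover the loss by passing to their subproducts, as in the cube argument
of Babai and Szemer\'edi \cite{BS}.

\begin{lemma}[Commuting cubes]\label{lem:cube}
Let $x\in G$, and let $U$ be a finite set whose elements lie in distinct
left cosets of $C_G(x)$. Let $m,K\ge1$ be integers with $\omega(U)\le K$
and $|U|\ge(6K)^m$. Then there are pairwise commuting $u_1,\ldots,u_m\in U$
such that
\begin{equation}\label{eq:independent}
 u_1^{e_1}\cdots u_m^{e_m}\notin C_G(x)
 \qquad\text{for all nonzero }(e_1,\ldots,e_m)\in\{-1,0,1\}^m.
\end{equation}
\end{lemma}
\begin{proof}
We choose the $u_j$ in turn, together with sets $U_j\subseteq U$ that
centralize $u_1,\ldots,u_j$ and satisfy
\[
 |U_j|\ge3^j(6K)^{m-j}.
\]
Start with $U_0=U$, and suppose that $j<m$. Let $P_j$ be the set of products
$u_1^{e_1}\cdots u_j^{e_j}$ with exponents in $\{-1,0,1\}$; thus
$P_0=\{1\}$. The set $P_jC_G(x)$ contains at most $3^j$ elements of $U$.
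So $V=U_j\setminus P_jC_G(x)$ has at least $|U_j|/2$ elements. By
\eqref{eq:cover}, some $u_{j+1}\in V$ commutes with at least $|V|/K$
elements of $V$. Let $U_{j+1}$ consist of these elements. Then
\[
 |U_{j+1}|\ge\frac{3^j(6K)^{m-j}}{2K}=3^{j+1}(6K)^{m-j-1},
\]
which completes the construction.

Suppose that a product in \eqref{eq:independent} lies in $C_G(x)$, and let
$e_{j+1}$ be its last nonzero exponent. After inverting, we may take
$e_{j+1}=1$. Then $pu_{j+1}\in C_G(x)$ for some $p\in P_j$. Since
$p^{-1}\in P_j$, this contradicts the choice of $u_{j+1}$.
\end{proof}

\begin{proposition}[A quasipolynomial bound]\label{prop:quasi}
Let $m,K\ge1$ be integers. If $\omega(mr+1)\le K<2^m$, then
\begin{equation}\label{eq:quasi}
 z(r)<(6K)^{km}<2^{km(m+3)}.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $\cl_r(x)\ge(6K)^m$ for some $x\in S$. Apply
Lemma~\ref{lem:cube} to a set $U\subseteq B_r$ of representatives of the
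left cosets of $C_G(x)$ meeting $B_r$. The subproducts
$u_1^{e_1}\cdots u_m^{e_m}$ with $e_i\in\{0,1\}$ commute with one another.
By \eqref{eq:independent}, the quotient of two different subproducts lies
outside $C_G(x)$. Lemma~\ref{lem:translation} shows that their translates
by $x$ form a clique of size $2^m$. This clique lies in $B_{mr+1}$,
contrary to the hypothesis.

Thus $\cl_r(x)<(6K)^m$ for all $x\in S$. The coset $u\Z$ is determined by
the $k$ conjugates $uxu^{-1}$, $x\in S$, which gives the first inequality.
The second follows from $6K<2^{m+3}$.
\end{proof}

\section{The local central index}\label{sec:index}
We now improve the quasipolynomial bound to a polynomial one. The counting
step below holds at every radius, with an error that measures the
non-invariance of the ball. Proposition~\ref{prop:quasi} will provide a
radius at which this error is at most two.

\subsection{Elements with few conjugates}
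Pyber's argument shows that most elements of a finite group have small
conjugacy classes, and writes an arbitrary element as a product of two of
them. Here are local forms of both steps.

\begin{lemma}[Few elements have many conjugates]\label{lem:few}
Let $X\subseteq G$ be finite and nonempty, let $T>0$, and put
$Y=\{y\in X:\cl_r(y)>T\}$. Then
\[
 \|Y\|<\frac{\omega(X)\,\|B_rX\|}{T}.
\]
\end{lemma}
\begin{proof}
We may assume that $Y$ is nonempty. Fix $y\in Y$, and let $u$ run through
$\cl_r(y)$ elements of $B_r$ in distinct left cosets of $C_G(y)$. The sets
$u(X\cap C_G(y))$ lie in $B_rX$. Their images modulo $\Z$ are disjoint,
because $\Z\le C_G(y)$. Therefore
\[
 \|X\cap C_G(y)\|\le\frac{\|B_rX\|}{\cl_r(y)}<\frac{\|B_rX\|}{T}.
\]
By \eqref{eq:cover}, at most $\omega(X)$ of the sets $X\cap C_G(y)$,
$y\in Y$, cover $Y$.
\end{proof}

\begin{proposition}[Simultaneous translation]\label{prop:count}
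Let $x_1,\ldots,x_j\in B_\ell$, let $r$ and $\rho$ be radii, and put
\begin{equation}\label{eq:T}
 T=(j+1)\,\omega(\rho+\ell)\,\frac{z(\rho+\ell+r)}{z(\rho)}.
\end{equation}
There is $y\in B_\rho$ such that each of $y,yx_1,\ldots,yx_j$ has at most
$T$ conjugates under $B_r$. Consequently $B_r$ meets at most $T^{j+1}$ left
cosets of $C_G(x_1,\ldots,x_j)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:few} to $X=B_{\rho+\ell}$. It gives
$\|Y\|<z(\rho)/(j+1)$. Put $x_0=1$. For each $0\le i\le j$, right
multiplication by $x_i$ sends $B_\rho$ into $X$ and is injective modulo
$\Z$. The condition $yx_i\in Y\Z$ therefore excludes fewer than
$z(\rho)/(j+1)$ of the central cosets meeting $B_\rho$. Some coset survives
all $j+1$ conditions, and we choose $y\in B_\rho$ in it.

For the last assertion, note that $\bigcap_{i=0}^jC_G(yx_i)$ centralizes
every $x_i$. A left coset of this intersection is determined by the $j+1$
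left cosets of the groups $C_G(yx_i)$ that contain it.
\end{proof}

\subsection{Choosing the radius}
Let $L\ge1$ be an integer. As $\rho$ runs through
$0,r+1,\ldots,(L-1)(r+1)$, the ratios $z(\rho+r+1)/z(\rho)$ have product
$z(L(r+1))$. One of them is therefore at most $z(L(r+1))^{1/L}$. Apply
Proposition~\ref{prop:count} at this $\rho$, with
$\{x_1,\ldots,x_k\}=S$ and $\ell=1$. We obtain elements $y_0,\ldots,y_k$
that generate $G$ and satisfy
\begin{equation}\label{eq:telescope}
 \cl_r(y_i)\le T_L:=(k+1)\,\omega\bigl(L(r+1)\bigr)\,z\bigl(L(r+1)\bigr)^{1/L},
 \qquad z(r)\le T_L^{\,k+1}.
\end{equation}

For any $y$, the sets $\{uyu^{-1}:u\in B_i\}$ increase strictly with $i$
until they fill the conjugacy class $y^G$. Hence
\begin{equation}\label{eq:stabilize}
 \cl_r(y)\le r\quad\Longrightarrow\quad \cl_r(y)=|y^G|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $L=km(m+3)$. Since $m+3\le4m$,
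\[
 mL(r+1)+1\le4km^3(r+1)+1\le R.
\]
Also $K<2^m$. Proposition~\ref{prop:quasi}, applied at radius $L(r+1)$,
gives $z(L(r+1))<2^L$. Thus $T_L\le2(k+1)K$, and \eqref{eq:telescope}
proves \eqref{eq:local}.

If $r\ge2(k+1)K$, then \eqref{eq:stabilize} gives $|y_i^G|\le2(k+1)K$ for
every $i$. The $y_i$ generate $G$, so their centralizers intersect in $\Z$.
This bounds $[G:\Z]$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is virtually nilpotent, then $\omega(r)\le|B_r|$ is polynomially
bounded by \ref{G2}, so $d(G)<\infty$.

Suppose that $\omega(R)\le R^d$. Put $K=\lfloor R^d\rfloor$ and
$r=\lfloor\sqrt R\rfloor$. Then $m\le d\log R+1$. When $R$ is large in
terms of $k$ and $d$, we have $5km^3(r+1)\le R$, and
Theorem~\ref{thm:local} gives
\[
 z(r)\le\bigl(2(k+1)R^d\bigr)^{k+1}\le r^{(2d+1)(k+1)}.
\]
For $R$ larger still, \ref{G1} shows that $G/\Z$ is virtually nilpotent.
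The preimage of a nilpotent subgroup of $G/\Z$ is nilpotent, so $G$ is
virtually nilpotent too. Finally, if $d(G)<\infty$, the inequality
$\omega(R)\le R^{d(G)+1}$ holds for arbitrarily large $R$.
\end{proof}

\section{Nilpotent groups and the central rank}\label{sec:rank}
A small degree restricts a virtually nilpotent group in two ways. Every
centralizer has almost full Hirsch length, and the group cannot contain
many commuting Heisenberg subgroups. We begin with the construction behind
the second restriction.

\subsection{Cliques in symplectic lattices}
Give $\ZZ^{2n}$ the standard alternating form $\langle\,,\rangle$. It is
the orthogonal sum of $n$ planes with
$\langle(a,b),(a',b')\rangle=ab'-a'b$. We first use the distance property
of Reed--Solomon codes to obtain many vectors with small nonzero pairings.
A digit expansion then carries these to arbitrarily large scales, in the
manner of Ruzsa's construction of sets without square differences
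\cite{Ruzsa}.

\begin{lemma}[Integer symplectic cliques]\label{lem:symplectic}
Let $D\ge2$ and $n\ge4D^5+1$ be integers. There is an integer $M$ with
$2\le M\le4D^2$ such that, for every $j\ge1$, the lattice $\ZZ^{2n}$
contains $2^{Dj}$ pairwise nonorthogonal vectors with coordinates at most
$M^{2j+1}$ in absolute value.
\end{lemma}
\begin{proof}
Choose a prime $q$ with $D^2<q\le2D^2$, and put $M=2q$.

\emph{A clique modulo $M$.}
For $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_{D-1})\in\{0,1\}^D$ and
$0\le t<D$, let
$f_{\varepsilon,t}=\sum_{i<t}\varepsilon_iX^i\in\F_q[X]$. Use
$Dq^2\le4D^5$ planes, indexed by the triples $(t,a,b)$ with $a,b\in\F_q$.
The vector $v_\varepsilon$ has component $(\varepsilon_t,1)$ in the plane
$(t,a,b)$ if $f_{\varepsilon,t}(a)=b$, and component $(0,0)$ otherwise.
Then
\[
 \langle v_\varepsilon,v_\eta\rangle
 =\sum_{t<D}(\varepsilon_t-\eta_t)\,
 \bigl|\{a\in\F_q:f_{\varepsilon,t}(a)=f_{\eta,t}(a)\}\bigr|.
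\]
Let $\varepsilon\ne\eta$, and consider the first position at which they
differ. Earlier terms of the sum vanish, and the term at this position is
$\pm q$. In each later term the two polynomials are distinct and have degree
less than $D$. These terms contribute less than $D^2<q$ in absolute value
altogether. Hence $0<|\langle v_\varepsilon,v_\eta\rangle|<M$, and the
pairing is nonzero modulo $M$.

\emph{Passing to larger scales.}
For a sequence $\mathbf w=(w_0,\ldots,w_{j-1})$ of vectors $v_\varepsilon$,
put
\[
 V(\mathbf w)=\sum_iM^iw_i,\qquad
 Q(\mathbf w)=\sum_{i<l}M^{i+l}\langle w_i,w_l\rangle.
\]
Extend $V(\mathbf w)$ by the component $(Q(\mathbf w),1)$ in one further
plane. All coordinates of the extended vector are at most $M^{2j+1}$ in
absolute value. The pairing of two extended vectors is
\begin{equation}\label{eq:pairing}
 \langle V(\mathbf w),V(\mathbf w')\rangle+Q(\mathbf w)-Q(\mathbf w').
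\end{equation}
Suppose that $\mathbf w$ and $\mathbf w'$ first differ at position $t$.
Write $\mathbf p$ for their common initial segment, and $\mathbf a$,
$\mathbf a'$ for the remaining segments, reindexed from zero. Then
\begin{align*}
 V(\mathbf w)&=V(\mathbf p)+M^tV(\mathbf a),\\
 Q(\mathbf w)&=Q(\mathbf p)+M^t\langle V(\mathbf p),V(\mathbf a)\rangle
 +M^{2t}Q(\mathbf a),
\end{align*}
and likewise for $\mathbf w'$. The terms involving $\mathbf p$ cancel in
\eqref{eq:pairing}, leaving
\[
 M^{2t}\bigl(\langle V(\mathbf a),V(\mathbf a')\rangle
 +Q(\mathbf a)-Q(\mathbf a')\bigr).
\]
Every value of $Q$ is divisible by $M$. The expression in parentheses is
therefore congruent to $\langle w_t,w_t'\rangle$ modulo $M$, and is nonzero.
\end{proof}

\subsection{Centralizers have large rank}
For the rest of this section, $d=d(G)$ is finite. By
Theorem~\ref{thm:main}, $G$ has a torsion-free nilpotent normal subgroup
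$N$ of finite index.

\begin{lemma}[Rank loss]\label{lem:loss}
Let $A\le N$, let $X\subseteq G$ be finite, and put
$e=h(A)-h(C_A(X))$. Then $e\le(|X|+1)d$. Moreover, $C_A(X)$ and $e$ further
elements generate a subgroup of finite index in $A$.
\end{lemma}
\begin{proof}
Since $A$ is finitely generated and nilpotent, there is a subnormal series
from $C_A(X)$ to $A$ with cyclic factors. Exactly $e$ of the factors are
infinite. Choose elements $a_1,\ldots,a_e$ generating these factors, from
the lowest to the highest. Together with $C_A(X)$ they generate a subgroup
of Hirsch length $h(A)$, and hence of finite index in $A$.

The products $a_e^{n_e}\cdots a_1^{n_1}$ lie in distinct left cosets of
$C_G(X)$: the coset determines $n_e$ in the highest infinite factor, then
$n_{e-1}$, and so on. Thus $B_r$ meets at least $cr^e$ such cosets, for a
constant $c>0$.

Choose $\ell$ with $X\subseteq B_\ell$, and apply
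Proposition~\ref{prop:count} with $\rho=r$. By \ref{G2} for $G/\Z$, the
ratio $z(2r+\ell)/z(r)$ is bounded. Hence
\[
 cr^e\le c'\,\omega(r+\ell)^{|X|+1},
\]
with $c'$ independent of $r$. Taking logarithms and lower limits proves the
bound on $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $D\ge2$ be the least integer with $D>4d\log(2D)$. Then
$D=O\bigl((1+d)\log(2+d)\bigr)$.

\medskip\noindent
\textbf{Step 1. A large abelian centralizer.}
Put $N_0=N$. As long as $N_{i-1}$ is nonabelian, choose a noncentral
element $x_i$ of its second centre, and $y_i\in N_{i-1}$ with
$c_i=[x_i,y_i]\ne1$. Put $N_i=C_{N_{i-1}}(x_i,y_i)$.

Suppose that $n$ pairs have been chosen. Different pairs commute with each
other, and each $c_i$ commutes with all the chosen elements. They therefore
generate a group of class two whose derived subgroup
$\langle c_1,\ldots,c_n\rangle$ is free abelian. Choose a homomorphism
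$\chi$ from this derived subgroup to $\ZZ$ that is nonzero on every $c_i$,
and put $b=\prod_i\chi(c_i)$. For
$v=(\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n)\in\ZZ^{2n}$, define
\[
 g(v)=\prod_{i=1}^n x_i^{\alpha_ib/\chi(c_i)}\,y_i^{\beta_i}.
\]
Then $\chi([g(v),g(v')])=b\langle v,v'\rangle$. The word length of $g(v)$
is at most a constant times the largest absolute value of a coordinate
of $v$.

If $n\ge4D^5+1$, Lemma~\ref{lem:symplectic} gives
$\omega(cM^{2j+1})\ge2^{Dj}$ for all $j$, with a fixed integer $c$. Since
$\omega$ is nondecreasing, it follows that
\[
 d\ge\frac{D}{2\log M}\ge\frac{D}{4\log(2D)},
\]
contrary to the choice of $D$. The construction therefore ends with an
abelian group $N_n$, where $n\le4D^5$. By Lemma~\ref{lem:loss},
\[
 e:=h(N)-h(N_n)\le(2n+1)d.
\]

\medskip\noindent
\textbf{Step 2. The centre of $N$.}
Choose $a_1,\ldots,a_e$ that generate, together with $N_n$, a subgroup of
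finite index in $N$. Let $X$ consist of these elements and all the $x_i$
and $y_i$. The group $C_N(X)$ lies in the abelian group $N_n$, so it
centralizes this subgroup of finite index. Roots are unique in a
torsion-free nilpotent group, and hence $C_N(X)\le\Z(N)$. A second use of
Lemma~\ref{lem:loss} gives
\[
 h(N)-h(\Z(N))\le(2n+e+1)d\le(2n+1)d(d+1).
\]

\medskip\noindent
\textbf{Step 3. The centre of $G$.}
The finite group $G/N$ acts on $W=\Z(N)\otimes\mathbb Q$. By
Lemma~\ref{lem:loss} with $A=\Z(N)$ and $|X|=1$, the fixed space of each
element has codimension at most $2d$. All eigenvalues are roots of unity,
so each element has trace at least $\dim W-4d$. The average trace is the
dimension of the common fixed space, which is $h(\Z(N)\cap\Z)$. We conclude
that
\[
 h(G/\Z)\le(8D^5+1)\,d(d+1)+4d=O\bigl((1+d)^8\bigr).
\]
The assertion about the degree of growth now follows from \ref{G2}.
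\end{proof}

\begin{remark}[A quadratic example]\label{rem:quadratic}
Let $G_t$ consist of the triples $(\varphi,u,w)$, where $\varphi$ is a
$t\times t$ integer matrix and $u,w\in\ZZ^t$, with product
\[
 (\varphi,u,w)(\varphi',u',w')=(\varphi+\varphi',\,u+u',\,w+w'+\varphi u').
\]
Its centre consists of the triples $(0,0,w)$, so $h(G_t/\Z(G_t))=t^2+t$.
Two elements with the same pair $(u,\varphi u)$ commute. On $B_r$ this pair
takes $O_t(r^{3t})$ values, and therefore $d(G_t)\le3t$. Thus no bound in
Theorem~\ref{thm:rank} can be $o(d^2)$.
\end{remark}

\section{Completion of the growth types}\label{sec:completion}
\begin{proof}[Proof of Corollary~\ref{cor:types}]
(i) If $G$ is not virtually nilpotent, Theorem~\ref{thm:main} gives
$d(G)=\infty$, which is more than is needed. Otherwise $z(2r+1)/z(r)$ is
bounded, by \ref{G2}. Apply Proposition~\ref{prop:count} to $S$, with
$\rho=r$ and $\ell=1$. It gives $k+1$ generators of $G$, each with at most
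$c'\omega(r+1)$ conjugates under $B_r$, where $c'$ is independent of $r$.
Since $G/\Z$ is infinite, one of these generators has an infinite conjugacy
class. By \eqref{eq:stabilize}, $r+1\le c'\omega(r+1)$.

(ii) The upper bound follows from $\omega(r)\le z(r)$. For the lower bound,
fix $\varepsilon>0$ and take $L=\lceil r^\varepsilon\rceil$ in
\eqref{eq:telescope}. This gives
\[
 \frac{\log z(r)}{k+1}
 \le\log(k+1)+\log\omega\bigl(L(r+1)\bigr)+\frac{\log z\bigl(L(r+1)\bigr)}{L}.
\]
The left side is $r^{\beta+o(1)}$. The last term is
$r^{\beta-\varepsilon(1-\beta)+o(1)}$, which is negligible because
$\beta<1$. Hence $\log\omega(L(r+1))\ge r^{\beta-o(1)}$. By monotonicity,
$\log\omega(R)\ge R^{\beta/(1+\varepsilon)-o(1)}$ as $R\to\infty$. Now let
$\varepsilon$ tend to zero.

(iii) Choose $a>0$ with $z(r)\ge2^{ar}$ for all $r$. Given $R\ge1$, put
$K=\omega(R)$, $m=\lfloor\log K\rfloor+1$ and $r=\lfloor(R-1)/m\rfloor$.
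Proposition~\ref{prop:quasi} gives $ar<km(m+3)$. Thus
$R\le m(r+1)\le(4k/a+1)m^3$, and the claimed lower bound for
$\log\omega(R)$ follows.
\end{proof}

\end{document}
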